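\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\allowdisplaybreaks
\title[Intrinsic Ultracontractivity for H\"ormander Operators]
{Intrinsic Ultracontractivity of Dirichlet Semigroups for
H\"ormander Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

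\begin{abstract}
Let $X_1,\dots,X_m$ be smooth vector fields on $\R^n$ satisfying
H\"ormander's condition, and let $(P^\Omega_t)_{t\ge0}$ be the
semigroup generated by $-\sum_iX_i^*X_i$ with Dirichlet boundary
condition on a bounded domain $\Omega$. For elliptic operators, Davies
and Simon proved that this semigroup is intrinsically ultracontractive
on every Lipschitz domain. We determine when their theorem remains
true without ellipticity. Let $\D_1$ be the span of the vector fields,
put $\D_{k+1}=\D_k+[\D_k,\D_k]$, and suppose that $\D_1$ and $\D_2$
have constant rank. Then intrinsic ultracontractivity holds on every
bounded Lipschitz domain if and only if $\D_2=\R^n$, and on every
bounded smooth domain if and only if $\D_3=\R^n$. When $\D_3\ne\R^n$,
it fails on a Euclidean ball. For a Carnot group with layers $V_j$, the
condition $\D_3=\R^n$ means that the step is at most three, or that the
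step is four and
$$[V_2,V_2]=V_4 .$$
Thus the answer is not determined by the step. No assumption is made on
the characteristic points of the boundary. The proofs rest on an
intrinsic super Poincar\'e inequality and on a lower bound for the
ground state, obtained from chains that follow commutators of
commutators.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{s1}

\subsection{Setting and assumptions}
Let $X=(X_1,\dots,X_m)$ be a system of $C^\infty$ vector fields on
$\R^n$. We always assume H\"ormander's condition: the $X_i$ and their
iterated commutators span $\R^n$ at each point. The system has
\emph{step at most $r$} on a set if the commutators of length at most
$r$ suffice there. A \emph{domain} is a bounded, connected, open
set. On a domain $\Omega$ we consider the Dirichlet form
$$\E(f,f)=\int_\Omega|Xf|^2\,dx,\qquad |Xf|^2=\sum_{i=1}^m(X_if)^2,$$
on the closure $\F$ of $C_c^\infty(\Omega)$ for the norm
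$(\E(f,f)+\|f\|_2^2)^{1/2}$. Its generator is $L=-\sum_iX_i^*X_i$ with
Dirichlet boundary condition, and its semigroup $(P_t^\Omega)_{t\ge0}$
describes a hypoelliptic diffusion killed on leaving $\Omega$.

By H\"ormander's theorem \cite{Ho} and Bony's maximum principle
\cite{Bo}, the operators $P_t^\Omega$, $t>0$, are compact and have a
continuous kernel $p^\Omega(t,x,y)$. The first eigenvalue $\lambda_1>0$
of $-L$ is simple, and the ground state $\phi_1$ is smooth and strictly
positive in $\Omega$. We normalize it by $\|\phi_1\|_2=1$ and set
$$K_\Omega(t):=\sup_{x,y\in\Omega}
\frac{p^\Omega(t,x,y)}{\phi_1(x)\phi_1(y)}\in(0,\infty].$$
The function $K_\Omega$ is non-increasing by the semigroup property.
Following \cite{DS}, we call $(P_t^\Omega)_{t\ge0}$
\emph{intrinsically ultracontractive} if $K_\Omega(t)<\infty$ for all
$t>0$.

Our conditions are stated in terms of the finite families of vector
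fields
$$\Y_1:=\{X_1,\dots,X_m\},\qquad
\Y_{k+1}:=\Y_k\cup\{[Y,Y']:Y,Y'\in\Y_k\},$$
and of their spans
$\D_k(x):=\operatorname{span}\{Y(x):Y\in\Y_k\}$. The equality
$\D_2=\R^n$ says that the step is at most two. The space $\D_3$ is
spanned by the commutators of length at most three, together with the
particular commutators $[[X_i,X_j],[X_k,X_l]]$ of length four.

For the converse statements we use the following assumption, which
holds for every left-invariant system on a Lie group.
\begin{itemize}
\item[{\bf (R)}] \emph{The dimensions of $\D_1(x)$ and $\D_2(x)$ do
not depend on $x$.}
\end{itemize}

\subsection{Main results}
Intrinsic ultracontractivity is a global parabolic boundary Harnack
principle. It implies that $p^\Omega(t,x,y)$ is comparable with
$\phi_1(x)\phi_1(y)$ for each $t>0$. It also implies that the
diffusion, conditioned to survive, approaches its quasi-stationary law
exponentially fast and uniformly in the starting point. For uniformly
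elliptic operators, Davies and Simon \cite{DS} established it on all
Lipschitz domains. Much rougher domains were treated later, for instance
in \cite{Ba,BB,Ai}. This paper answers the following question.
\begin{quote}
\emph{For which H\"ormander systems is the Dirichlet semigroup
intrinsically ultracontractive on every Lipschitz domain, and for which
on every smooth domain?}
\end{quote}

The difficulty lies at the characteristic points of the boundary, where
all the $X_i$ are tangent to it. Near such a point a smooth domain may
have a cusp in the control metric. The positive results that we know
exclude this behaviour. The heat kernel estimates of Gyrya and
Saloff-Coste \cite{GS} and of Lierl and Saloff-Coste \cite{LS} give
intrinsic ultracontractivity on domains that are inner uniform for the
control metric. The elliptic boundary Harnack principle of Capogna and
Garofalo \cite{CG} concerns non-tangentially accessible domains. By a
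theorem of Monti and Morbidelli \cite{MM}, both theories apply to
$C^{1,1}$ domains in Carnot groups of step two. In step three, however,
a smooth domain need not even be a John domain. Convergence to the
quasi-stationary law for hypoelliptic diffusions is obtained in
\cite{BCOV} under a transversality condition at the boundary. For the
spectral theory of Dirichlet sub-Laplacians on Carnot groups we refer to
\cite{CaG,GLPS}. To our knowledge, the question above was open for
smooth domains in every step greater than two, and for Lipschitz domains
already in the Heisenberg group.

Our approach comes from the work of Chen and Wang \cite{CW} on
Feynman--Kac semigroups of jump processes. They derive intrinsic
ultracontractivity from an intrinsic super Poincar\'e inequality, in the
sense of F.-Y.~Wang \cite{W00,W02}. This requires only a lower bound for
the ground state, which they obtain by moving the process along a chain
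of small balls. Their argument also allows an exceptional set on which
the potential fails to confine. For elliptic operators on domains, the
combination of Harnack chains with a Hardy inequality goes back to
\cite{DS,Ba}, and super Poincar\'e inequalities were used in \cite{OW}.
Three points are specific to the present problem.
\begin{itemize}
\item[(i)] The chain must make progress in a direction along which the
diffusion does not move. We obtain it from loops on two nested scales,
which is why $\D_3$ appears in place of the step.
\item[(ii)] We do not use a Hardy inequality for the control distance to
the boundary, since the complement of the domain may have cusps as well.
Instead we show that every small ball has a fixed proportion on which
either the boundary condition controls all test functions, or the ground
state is not too small.
\item[(iii)] When the bracket condition fails, we construct a function
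whose horizontal gradient vanishes to high order at a point. It produces
a counterexample in every system satisfying {\bf (R)}.
\end{itemize}

\subsubsection{{\bf Smooth domains.}}

\begin{theorem}\label{t1}\leavevmode
\begin{enumerate}
\item Let $\Omega$ be a domain with $C^\infty$ boundary, and suppose
that $\D_3(x)=\R^n$ for all $x\in\overline\Omega$. Then
$(P_t^\Omega)_{t\ge0}$ is intrinsically ultracontractive, and
$$K_\Omega(t)\le\exp(Ct^{-2}),\qquad 0<t\le1.$$
If the step is at most three on $\overline\Omega$, then
$K_\Omega(t)\le\exp(Ct^{-1})$ for $0<t\le1$.
\item Assume {\bf (R)}, and suppose that $\D_3(x_0)\ne\R^n$ for some
$x_0$. Then for every $T>0$ there is a Euclidean ball $\Omega$ with
$x_0\in\partial\Omega$ such that $K_\Omega(T)=\infty$.
\item Assume {\bf (R)}, and suppose that $\D_2(x_0)\ne\R^n$ for some
$x_0$. Then there are a Euclidean ball $\Omega$ and $c>0$ such that
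$K_\Omega(t)\ge\exp(ct^{-1})$ for all small $t>0$.
\end{enumerate}
\end{theorem}

Part (3) shows that the rate in part (1) is optimal in step three.

\subsubsection{{\bf Lipschitz domains.}}
A Lipschitz domain is one that is locally the region above the graph of
a Lipschitz function, in the Euclidean sense.

\begin{theorem}\label{t2}\leavevmode
\begin{enumerate}
\item Let $\Omega$ be a Lipschitz domain, and suppose that
$\D_2(x)=\R^n$ for all $x\in\overline\Omega$. Then
$(P_t^\Omega)_{t\ge0}$ is intrinsically ultracontractive.
\item Assume {\bf (R)}, and suppose that $\D_2(x_0)\ne\R^n$ for some
$x_0$. Then there is a truncated circular cone $\Omega$ with vertex
$x_0$ on which $(P_t^\Omega)_{t\ge0}$ is not intrinsically
ultracontractive.
\end{enumerate}
\end{theorem}

Together, the two theorems give the following classification.

\begin{corollary}\label{c1}
Under {\bf (R)}, the Dirichlet semigroup is intrinsically
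ultracontractive
\begin{enumerate}
\item on every Lipschitz domain if and only if $\D_2\equiv\R^n$;
\item on every smooth domain if and only if $\D_3\equiv\R^n$.
\end{enumerate}
For the sub-Laplacian of a Carnot group with Lie algebra
$V_1\oplus\dots\oplus V_r$, the first condition means $r\le2$. The
second means that $r\le3$, or that $r=4$ and $[V_2,V_2]=V_4$.
\end{corollary}

Two groups of the same step can therefore behave differently.

\begin{example}\label{e1}
(1) On the group of $k\times k$ unipotent upper triangular matrices,
intrinsic ultracontractivity holds on all smooth domains if and only if
$k\le5$. For $k=5$ the step is four.

(2) The vector fields
$$X_1=\partial_1,\qquad X_2=\partial_2+x_1\partial_3
+\tfrac12x_1^2\partial_4+\tfrac16x_1^3\partial_5$$
on $\R^5$ generate the filiform group of step four. Intrinsic
ultracontractivity fails on the Euclidean ball with centre
$(0,0,0,0,\eps)$ and radius $\eps$, for all small $\eps>0$.
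\end{example}

\begin{remark}
(1) The following picture may help, although the proofs do not rely on
it. Near the lowest point of the ball in Example \ref{e1}(2), the
function $u=x_5^{-1/2}$ has bounded horizontal gradient, and the walls
kill the diffusion at a rate of order $u^2$. The situation resembles
that of the harmonic oscillator, which is not intrinsically
ultracontractive \cite{DS}.

(2) The step is known to influence another boundary property, namely
regularity for the Dirichlet problem; see Hansen and Hueber \cite{HH}.

(3) The positive parts of both theorems hold without {\bf (R)}. We do
not classify the systems of non-constant rank that violate their
hypotheses, and we do not claim that the rate $\exp(Ct^{-2})$ is optimal
in step four.
\end{remark}

Section \ref{s2} contains a sufficient condition and an obstruction for
intrinsic ultracontractivity, both valid on arbitrary domains. In
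Section \ref{s3} we bound the ground state from below and verify the
sufficient condition on smooth and on Lipschitz domains. There we also
construct the functions needed for the obstruction. The results stated
above are proved in Section \ref{s4}.

\medskip
\noindent{\bf Notation}\,\, A curve $\zeta$ is \emph{subunit} if
$\dot\zeta=\sum_iu_iX_i(\zeta)$ for a measurable control $u$ with
$|u|\le1$. The control distance $d(x,y)$ is the infimum of the durations
of subunit curves from $x$ to $y$. Open balls for $d$ are written
$B(x,R)$, and Euclidean balls $B_e(x,R)$. The Lebesgue measure of $E$ is
$|E|$, and $e^{sY}$ is the flow of a vector field $Y$. For a word
$I=(i_1,\dots,i_k)$ we put $|I|=k$ and $X_I=X_{i_1}\cdots X_{i_k}$; the
empty word gives the identity. Functions in $\F$ are extended by zero.
The positive constants $c,C$ may change from line to line. They depend
on $X$ and $\Omega$ unless stated otherwise, but never on the points or
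the scales under consideration.

\section{Intrinsic Ultracontractivity for General Domains}\label{s2}

We first list the known facts that will be used. Let $U$ be a compact
neighbourhood of $\overline\Omega$ on which the step is at most $r$.
There are $R_0\in(0,1]$ and $Q\ge1$ such that the following hold for
points of $U$ and for distances, radii and flow times at most $R_0$.
\begin{itemize}
\item[(F1)] $c|x-y|\le d(x,y)\le C|x-y|^{1/r}$, and
$d(x,e^{sY}x)\le C|s|^{1/2}$ for $Y\in\Y_2$.
\item[(F2)] $|B(x,R)|\le C(R/R')^Q|B(x,R')|$ for $R'\le R$, and
$|B(x,R)|\ge cR^Q$.
\item[(F3)] If $B=B(x,R)$ and $f$ is smooth with mean value $f_B$ on
$B$, then
$$\int_B|f-f_B|^2\,dx\le CR^2\int_B|Xf|^2\,dx.$$
\item[(F4)] Put $\delta(x):=\min\{R_0,d(x,\Omega^c)\}$. If $x\in\Omega$
and $d(x,y)\le\delta(x)/4$, then $\phi_1(y)\le C\phi_1(x)$.
\item[(F5)] If $f$ is $1$-Lipschitz for $d$ and has compact support in
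$\Omega$, then $f\in\F$ and $|Xf|\le1$ almost everywhere.
\end{itemize}
Facts (F1) and (F2) are due to Nagel, Stein and Wainger \cite{NSW}, and
(F3) to Jerison \cite{Je}. They imply the parabolic Harnack inequality
\cite{SC,St}, which gives (F4) when applied to $e^{-\lambda_1t}\phi_1$.
For (F5) see \cite{GN}. The constants in (F1)--(F3) depend only on $X$
and $U$.

We record two consequences. First, let $E$ be a subset of positive
measure of $B=B(x,R)$. Since
$$f_B^2\le\frac2{|E|}\int_B|f-f_B|^2\,dx
+\frac2{|E|^2}\Big(\int_E|f|\,dx\Big)^2,$$
(F3) gives
\begin{equation}\label{P}
\int_Bf^2\,dx\le C\frac{|B|}{|E|}\bigg[R^2\int_B|Xf|^2\,dx
+\frac1{|E|}\Big(\int_E|f|\,dx\Big)^2\bigg].
\end{equation}
Second, let $\{x_j\}$ be a maximal $w$-separated subset of a set
$S\subset U$. The balls $B(x_j,w)$ cover $S$. By (F2), for each fixed
$A$ the balls $B(x_j,Aw)$ have bounded overlap, uniformly in small $w$.

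\begin{theorem}\label{crit}
Let $\gamma\in(0,2)$ and $A\ge1$. Suppose that for all $x\in\Omega$ and
all sufficiently small $w>0$, uniformly in $x$, there is a measurable
set $E\subset B(x,Aw)$ with $|E|\ge A^{-1}|B(x,w)|$ which has at least
one of the following properties.
\begin{itemize}
\item[(a)] $\displaystyle\int_Ef^2\,dy\le Aw^2\int_{B(x,Aw)}|Xf|^2\,dy$
for all $f\in C_c^\infty(\Omega)$.
\item[(b)] $E\subset\Omega$ and $\phi_1\ge\exp(-Aw^{-\gamma})$ on $E$.
\end{itemize}
Then there are $C_0,s_0>0$ such that the intrinsic super Poincar\'e
inequality
\begin{equation}\label{SP}
\int f^2\,dx\le s\,\E(f,f)+\exp(C_0s^{-\gamma/2})
\Big(\int|f|\phi_1\,dx\Big)^2
\end{equation}
holds for $0<s\le s_0$ and $f\in\F$. Moreover,
$(P_t^\Omega)_{t\ge0}$ is intrinsically ultracontractive, and
$$K_\Omega(t)\le\exp\big(Ct^{-\gamma/(2-\gamma)}\big),\qquad 0<t\le1.$$
\end{theorem}

\begin{proof}
(i) Let $f\in C_c^\infty(\Omega)$ and $B=B(x,Aw)$. We apply \eqref{P}
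and note that $|B|/|E|\le C$ by (F2). In case (a), the last term of
\eqref{P} is estimated by
$|E|^{-1}(\int_E|f|)^2\le\int_Ef^2$. In case (b) we use
$|E|\ge cw^Q$ and the lower bound for $\phi_1$. In both cases
$$\int_Bf^2\,dy\le Cw^2\int_B|Xf|^2\,dy
+Cw^{-Q}e^{2Aw^{-\gamma}}\Big(\int_B|f|\phi_1\,dy\Big)^2.$$
Sum this over a maximal $w$-separated subset of $\Omega$, using bounded
overlap and the inequality $\sum a_j^2\le(\sum a_j)^2$ for $a_j\ge0$.
Taking $s$ to be a constant multiple of $w^2$, we obtain \eqref{SP}. It
extends to $\F$ by density.

(ii) The passage from \eqref{SP} to the bound on $K_\Omega$ is Nash's
argument, as in \cite{W00,CW}. Let $u\in L^2(\Omega)$ satisfy
$\int|u|\phi_1\,dx\le1$, and put $u_t=P_t^\Omega u$. By positivity and
symmetry,
$$\int|u_t|\phi_1\,dx\le\int|u|\,P_t^\Omega\phi_1\,dx\le1.$$
The function $y(t)=\|u_t\|_2^2$ is non-increasing, and
$y'=-2\E(u_t,u_t)$. Put $v=\log(y/2)$. As long as
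$v\ge C_0s_0^{-\gamma/2}$, we may take $s=(C_0/v)^{2/\gamma}$ in
\eqref{SP}. This gives $y\le2s\,\E(u_t,u_t)$, that is,
$v'\le-cv^{2/\gamma}$. Hence $v(t)\le Ct^{-\gamma/(2-\gamma)}$ for
$0<t\le1$. With $M_t=\exp(Ct^{-\gamma/(2-\gamma)})$, we have shown that
$$\|P_t^\Omega u\|_2\le M_t\int|u|\phi_1\,dx,\qquad u\in L^2(\Omega).$$
By duality, $|P_t^\Omega u|\le M_t\|u\|_2\,\phi_1$. Composing the two
estimates yields $K_\Omega(2t)\le M_t^2$. Since $K_\Omega$ is
non-increasing, the proof is complete.
\end{proof}

In the opposite direction, an upper bound for the ground state forces
$K_\Omega$ to be large. We obtain such a bound by Agmon's method
\cite{Ag}.

\begin{proposition}\label{obs}
Let $h$ be a positive smooth function on $\Omega$, and let $a\ge1$ and
$A,\sigma>0$. Assume the following.
\begin{enumerate}
\item $\int f^2h^{-2}\,dx\le A\,\E(f,f)$ for all
$f\in C_c^\infty(\Omega)$.
\item $|Xh|\le\sigma h^a$ in $\Omega$.
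\item For each small $s>0$ there is a non-zero $f_s\in\F$, supported in
$\{h\le2s\}$, with $\E(f_s,f_s)\le As^{-2}\|f_s\|_2^2$.
\end{enumerate}
Put $\kappa=(2a\sigma\sqrt A)^{-1}$. Then there is $c>0$ such that for
all $t>0$ and all small $s>0$,
\begin{equation}\label{low}
K_\Omega(t)\ge c\exp\big(2\kappa(2s)^{-a}-Ats^{-2}\big).
\end{equation}
In particular, if $a=2$, then $K_\Omega(t)=\infty$ for
$t<(8\sigma A^{3/2})^{-1}$. If $a=1$, then $K_\Omega(t)\ge\exp(c'/t)$
for small $t$.
\end{proposition}

\begin{proof}
For $N>0$ let $\psi=\min\{\kappa h^{-a},N\}$. This function is bounded
and locally Lipschitz in $\Omega$, and $|X\psi|$ is bounded. Hence
multiplication by $e^\psi$ preserves $\F$. Put $g=e^\psi\phi_1$.
Testing the eigenvalue equation with $e^{2\psi}\phi_1$ gives
$$\E(g,g)=\lambda_1\int g^2\,dx+\int|X\psi|^2g^2\,dx.$$
By (2), $|X\psi|^2\le(4Ah^2)^{-1}$. Inequality (1) extends to $\F$, so
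$$\int\Big(\frac3{4Ah^2}-\lambda_1\Big)g^2\,dx\le0.$$
Let $S=\{3/(4Ah^2)\le\lambda_1+1\}$. The last inequality implies
$\int g^2\le(1+\lambda_1)\int_Sg^2$. On $S$ the function $\psi$ is
bounded independently of $N$. Letting $N\to\infty$, we find that
$$M:=\int e^{2\kappa h^{-a}}\phi_1^2\,dx<\infty.$$

Normalize $\|f_s\|_2=1$. By the spectral theorem and Jensen's
inequality,
$$e^{-Ats^{-2}}\le\langle f_s,P_t^\Omega f_s\rangle
\le K_\Omega(t)\Big(\int|f_s|\phi_1\,dx\Big)^2
\le K_\Omega(t)\,Me^{-2\kappa(2s)^{-a}}.$$
This is \eqref{low}. For $a=2$ let $s\to0$, and for $a=1$ take
$s=2At/\kappa$.
\end{proof}

\section{Estimates near the Boundary}\label{s3}

All lower bounds for $\phi_1$ will come from the following form of the
Harnack chain argument.

\begin{lemma}\label{chain}
Let $j\ge1$, and let $\zeta:[0,T]\to\Omega$ be a curve such that
$\delta(\zeta(s))\ge b$ and $d(\zeta(s),\zeta(s'))\le C_1|s-s'|^{1/j}$
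for all $s,s'$. Then
$$\phi_1(\zeta(0))\ge\exp\big(-C(1+Tb^{-j})\big)\,\phi_1(\zeta(T)),$$
where $C$ also depends on $C_1$ and $j$.
\end{lemma}

\begin{proof}
Divide $[0,T]$ into $\lceil T(4C_1/b)^j\rceil$ equal intervals, and
apply (F4) to the endpoints of each.
\end{proof}

\subsection{Lower bound for the ground state}\label{s31}
In this subsection and the next, $\Omega$ is smooth and $\D_3=\R^n$ on
$\overline\Omega$. We shrink $U$ so that $\D_3=\R^n$ on $U$. Choose a
smooth function $\rho$ with $\Omega=\{\rho>0\}$, with
$\nabla\rho\ne0$ on $\partial\Omega$, and with $\rho=-1$ outside a
compact set on which it has no other zeros. By compactness there are
$\rho_0,c_1>0$ such that
\begin{equation}\label{span}
|\nabla\rho|\ge c_1\quad\text{and}\quad
\max_{W\in\Y_3}|W\rho|\ge c_1\qquad\text{on }\{0\le\rho\le\rho_0\}.
\end{equation}
Along a subunit curve starting at $x$, the function $\rho$ changes by at
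most $s|X\rho(x)|+Cs^2$ in time $s$. Therefore
\begin{equation}\label{width}
\delta(x)\ge c\min\Big\{\frac{\rho(x)}{|X\rho(x)|},\,
\sqrt{\rho(x)}\Big\},\qquad x\in\Omega.
\end{equation}

The next lemma is the place where the condition on $\D_3$ enters.

\begin{lemma}\label{step}
There are $h_0,c,C>0$ with the following property. If $\rho(y)=h^2$ with
$0<h\le h_0$, then there is $y'\in\Omega$ such that
$$\rho(y')\ge(1+c)h^2\qquad\text{and}\qquad
\phi_1(y)\ge e^{-C/h}\phi_1(y').$$
\end{lemma}

\begin{proof}
Let $\eta>0$ be a small constant.

(i) Suppose first that $b:=\max_i|X_i\rho(y)|\ge h$. By \eqref{width},
$\delta(y)\ge ch^2/b$. Choose $V=\pm X_i$ with $V\rho(y)=b$, and put
$s=\eta h^2/b$ and $y'=e^{sV}y$. Then $s\le\eta b$, so for small $\eta$
$$\rho(y')\ge h^2+bs-Cs^2\ge(1+\eta/2)h^2.$$
Also $d(y,y')\le s\le\delta(y)/4$, and (F4) gives the assertion.

(ii) Now suppose that $|X_i\rho(y)|<h$ for all $i$. Consider the set
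$$G:=\{x:\ |x-y|\le h,\ \rho(x)\ge h^2/2\}.$$
On $G$ we have $|X\rho|\le Ch$, and hence $\delta\ge ch$ by
\eqref{width}. We shall join $y$, inside $G$, to a point $y'$ with
$\rho(y')\ge(1+c)h^2$. The path will consist of at most four integral
curves of fields $\pm Y$ with $Y\in\Y_2$, each of duration $s=\eta h$.
By (F1), Lemma \ref{chain} applies to each of these curves with $j=2$
and a lower bound $ch$ for $\delta$. It gives the factor
$\exp(-C(1+h/h^2))$, as required. For small $\eta$ any such path stays
in $B_e(y,h)$, so we only need to follow the values of $\rho$.

If $|Y\rho(y)|\ge h$ for some $Y\in\Y_2$, choose the sign of $Y$ so
that $Y\rho(y)\ge h$. For $0\le\tau\le s$,
$$\rho(e^{\tau Y}y)\ge h^2+\tau h-C\tau^2\ge h^2+\tau h/2,$$
and we take $y'=e^{sY}y$.

Otherwise $|Y\rho(y)|<h$ for all $Y\in\Y_2$. If $h_0$ is small, then by
\eqref{span} there are $Y,Y'\in\Y_2$ with $[Y,Y']\rho(y)\ge c_1$. Follow
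$Y$, $Y'$, $-Y$ and $-Y'$ in turn, each for time $s$. Along this path
$|Y\rho|$ and $|Y'\rho|$ are at most $h+Cs\le2h$, so
$\rho\ge h^2-8sh\ge h^2/2$. The endpoint is
$y'=y+s^2[Y,Y'](y)+O(s^3)$. Consequently
$$\rho(y')\ge h^2+c_1s^2-Cs^3\ge(1+c_1\eta^2/2)h^2.\qedhere$$
\end{proof}

\begin{proposition}\label{ground}
For all $x\in\Omega$ we have
$\phi_1(x)\ge\exp\big(-C\rho(x)^{-1/2}\big)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{step} repeatedly until the compact set
$\{\rho\ge h_0^2\}$ is reached. On this set $\phi_1$ has a positive
minimum. The exponents lost on the way add up to at most
$C\sum_{k\ge0}(1+c)^{-k/2}\rho(x)^{-1/2}$.
\end{proof}

\subsection{Small balls in smooth domains}
Let $r=3$ if the step is at most three on $\overline\Omega$, and let
$r=4$ otherwise. We may assume that the step is at most $r$ on $U$.

In a ball of radius $w$, the function $\rho$ may be as small as $w^r$
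everywhere. Proposition \ref{ground} alone then gives the exponent
$\gamma=r/2$. For $r=4$ this is the excluded value $\gamma=2$ in Theorem
\ref{crit}. We gain by observing that the domain is wide at such
places. For $x\in\Omega$ put
$$N(x,w):=\max_{0\le|I|\le r}w^{|I|}|X_I\rho(x)|.$$

\begin{lemma}\label{taylor}
The following hold for all $x\in\Omega$ and all small $w>0$, uniformly
in $x$.
\begin{enumerate}
\item $N(x,w)\ge cw^r$, and $w^{|I|}|X_I\rho|\le CN(x,w)$ on $B(x,w)$
for $0\le|I|\le r$.
\item There is a ball $B(y,cw)\subset B(x,w)$ on which
$|\rho|\ge cN(x,w)$.
\item If $N(x,w)\le M\rho(x)$, then $\delta(x)\ge c_Mw$, where $c_M>0$
depends on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N(x,w)$.

(1) The first claim is clear if $\rho(x)\ge\rho_0$. Otherwise
$|W\rho(x)|\ge c$ for some commutator $W$ of length at most $r$. Since
$W$ is a linear combination of products $X_I$ with $|I|\le r$, the claim
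follows. In particular, for $|I|=r+1$ we have
$w^{|I|}|X_I\rho|\le Cw^{r+1}\le CN$ on $B(x,w)$. Integration along
subunit curves gives
$$\sup_{B(x,w)}|X_I\rho|\le|X_I\rho(x)|+w\sup_{B(x,w)}|XX_I\rho|,$$
and the second claim follows by downward induction on $|I|$.

(2) We first find $y\in B(x,w/2)$ with $|\rho(y)|\ge cN$. If
$N=\rho(x)$, take $y=x$. Otherwise $N=w^k|X_I\rho(x)|$ for some
$I=(i_1,\dots,i_k)$ with $1\le k\le r$. Consider
$$g(t_1,\dots,t_k):=\rho\big(e^{t_kX_{i_k}}\cdots e^{t_1X_{i_1}}x\big),
\qquad |t_l|\le\frac w{4k}.$$
We have $\partial_{t_1}\cdots\partial_{t_k}g(0)=X_I\rho(x)$, and $g$
differs from its Taylor polynomial of degree $r$ by at most $Cw^{r+1}$.
Rescale the cube to unit size. Since all norms on the space of
polynomials of degree at most $r$ are equivalent,
$$\sup|g|\ge cN-Cw^{r+1}.$$
By (1), the right side is at least $cN/2$ when $w$ is small. This gives
the point $y$. Finally, $|X\rho|\le CN/w$ on $B(x,w)$ by (1). Hence
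$|\rho|\ge|\rho(y)|/2$ on $B(y,cw)$ if $c$ is small enough.

(3) By (1), $|X\rho|\le CM\rho(x)/w$ on $B(x,w)$. So $\rho$ stays
positive on $B(x,c_Mw)$.
\end{proof}

\begin{proposition}\label{smooth}
The hypothesis of Theorem \ref{crit} holds with $\gamma=r/3$.
\end{proposition}

\begin{proof}
Let $E=B(y,cw)$ be the ball given by Lemma \ref{taylor}(2). By (F2),
$|E|\ge c|B(x,w)|$. As $E$ is connected, $\rho$ has constant sign on it.
If the sign is negative, then $E\cap\Omega=\emptyset$ and (a) holds
trivially.

Suppose that $\rho>0$ on $E$, and let $z\in E$. By Lemma \ref{taylor},
\begin{equation}\label{Nz}
N(z,w)\le CN(x,w)\le C\rho(z).
\end{equation}
Put $T=w^{2r/3}$. If $\rho(z)\ge T$, then Proposition \ref{ground} gives
$\phi_1(z)\ge\exp(-Cw^{-r/3})$. If $\rho(z)<T$, we move away from the
boundary along the segment
$$z_s:=z+s\,\frac{\nabla\rho(z)}{|\nabla\rho(z)|},\qquad 0\le s\le T.$$
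For small $w$ we have $\rho(z_s)\ge\rho(z)+cs$ by \eqref{span}. Each
function $X_I\rho$ is Lipschitz in the Euclidean sense, so \eqref{Nz}
yields
$$N(z_s,w)\le N(z,w)+Cs\le C\rho(z_s).$$
By Lemma \ref{taylor}(3), $\delta(z_s)\ge cw$ along the whole segment.
By (F1), Lemma \ref{chain} applies with $j=r$. Using Proposition
\ref{ground} at $z_T$, we obtain
$$\phi_1(z)\ge\exp\big(-C(1+Tw^{-r})-CT^{-1/2}\big)
\ge\exp(-Cw^{-r/3}).$$
Thus (b) holds.
\end{proof}

\subsection{Small balls in Lipschitz domains}
Now let $\Omega$ be a Lipschitz domain, and suppose that $\D_2=\R^n$ on
$\overline\Omega$. We may then take $r=2$ in (F1). The boundary can
oscillate inside a small ball, and Lemma \ref{taylor} is not available.
We use the cone property instead. There are $\eta,t_*\in(0,1)$ such that
every $x_0\in\partial\Omega$ admits a unit vector $\nu$ for which
\begin{equation}\label{cone}
\begin{split}
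y\in\Omega&\ \Longrightarrow\ B_e(y+t\nu,\eta t)\subset\Omega,\\
y\notin\Omega&\ \Longrightarrow\ B_e(y-t\nu,\eta t)\cap\Omega=\emptyset
\end{split}
\end{equation}
whenever $|y-x_0|<4t_*$ and $0<t\le t_*$.

\begin{proposition}\label{lip}
The hypothesis of Theorem \ref{crit} holds with
$\gamma=(2Q+2)/(Q+2)$.
\end{proposition}

\begin{proof}
If the Euclidean distance from $x$ to $\partial\Omega$ is at least
$t_*$, then (b) holds with $E=B(x,w)$ for small $w$. We may therefore
assume that $|x-x_0|<t_*$ for some $x_0\in\partial\Omega$. Let $\nu$ be
as in \eqref{cone}, and put $b=w^\gamma$. Since $1<\gamma<2$, we have
$w^2<b<w$. Split $B(x,w)$ into the sets
$$E_1:=\{z\in B(x,w):\ B(z+t\nu,b)\subset\Omega
\text{ for all }t\in[w^2,2b]\}$$
and $E_2:=B(x,w)\setminus E_1$. The set $E_1$ is relatively closed. At
least one of the two sets has measure at least $|B(x,w)|/2$.

(i) Suppose that this is true of $E_1$, and put $E=E_1+w^2\nu$. Then
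$|E|=|E_1|$, and $E\subset B(x,Cw)$ by (F1). Let $z\in E_1$. We apply
Lemma \ref{chain} with $j=2$ to pieces of the segment $z+t\nu$. For
$t\in[w^2,2b]$ we have $\delta(z+t\nu)\ge b$, so this piece costs a
factor $e^{-C/b}$. For $t\in[2b,t_*]$, we apply \eqref{cone} to the
point $z+b\nu\in\Omega$. It shows that $z+t\nu$ has Euclidean distance
at least $\eta t/2$ from $\Omega^c$, and hence $\delta(z+t\nu)\ge ct$.
The piece with $2^kb\le t\le\min\{2^{k+1}b,t_*\}$ therefore costs a
factor $\exp(-C/(2^kb))$. The endpoint $z+t_*\nu$ lies in a fixed
compact subset of $\Omega$. Altogether
$\phi_1(z+w^2\nu)\ge e^{-C/b}$, which is (b).

(ii) Suppose that $|E_2|\ge|B(x,w)|/2$, and let $z\in E_2$. There are
$t\in[w^2,2b]$ and $y\notin\Omega$ such that $y$ is the endpoint of a
subunit curve from $z+t\nu$ of duration less than $b$. Run the same
control from $z$, and call the endpoint $y'$. Then $y'\in B(z,b)$. The
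difference of the two curves starts at $t\nu$, so Gronwall's lemma gives
$$|y-t\nu-y'|\le Cbt\le\eta t/2$$
for small $w$. By \eqref{cone}, the ball $B_e(y',\eta t/2)$ does not
meet $\Omega$. By (F1) it contains $B(y',cw^2)$, and we may assume that
$B(y',cw^2)\subset B(z,2b)$.

Every $f\in C_c^\infty(\Omega)$ vanishes on $B(y',cw^2)$. So \eqref{P}
and (F2) give
$$\int_{B(z,2b)}f^2\,dy\le C\Big(\frac b{w^2}\Big)^Qb^2
\int_{B(z,2b)}|Xf|^2\,dy=Cw^2\int_{B(z,2b)}|Xf|^2\,dy,$$
where we used $\gamma(Q+2)-2Q=2$. Summing over a maximal $b$-separated
subset of $E_2$, we obtain
$\int_{E_2}f^2\le Cw^2\int_{B(x,3w)}|Xf|^2$. This is (a) with $E=E_2$.
\end{proof}

\subsection{Functions with small horizontal gradient}
The counterexamples are built from the following jet version of the
Frobenius theorem.

\begin{lemma}\label{jet}
Let $q\ge2$, and suppose that $\D_1,\dots,\D_{q-1}$ have constant
dimension near $0$. Let $\xi$ be a unit vector orthogonal to $\D_q(0)$.
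Then there is a polynomial $F$ such that, as $x\to0$,
$$F(x)=\xi\cdot x+O(|x|^2)\qquad\text{and}\qquad |XF(x)|=O(|x|^q).$$
\end{lemma}

\begin{proof}
For $j=1,\dots,q$ we construct polynomials $F_j=\xi\cdot x+O(|x|^2)$
such that
\begin{equation}\label{ind}
YF_j=O(|x|^j)\qquad\text{for all }Y\in\Y_{q+1-j}.
\end{equation}
Then $F=F_q$ is as required. We start with $F_1=\xi\cdot x$.

Suppose that $F_j$ has been constructed, where $j<q$. Choose
$Y_1,\dots,Y_k\in\Y_{q-j}$ whose values at $0$ form a basis of
$\D_{q-j}(0)$. Take linear coordinates in which $Y_i(0)=\partial_i$ for
$i\le k$. By \eqref{ind},
$$Y_iF_j=P_i+O(|x|^{j+1}),$$
where $P_i$ is a homogeneous polynomial of degree $j$. It follows that
$$[Y_i,Y_l]F_j=\partial_iP_l-\partial_lP_i+O(|x|^j).$$
The left side is $O(|x|^j)$ by \eqref{ind}, because
$[Y_i,Y_l]\in\Y_{q+1-j}$. The polynomial $\partial_iP_l-\partial_lP_i$
is homogeneous of degree $j-1$, so it vanishes. Therefore
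$$P(x):=\sum_{i=1}^kx_i\int_0^1
P_i(\tau x_1,\dots,\tau x_k,x_{k+1},\dots,x_n)\,d\tau$$
satisfies $\partial_iP=P_i$ for $i\le k$. It is homogeneous of degree
$j+1$, so $Y_iP=P_i+O(|x|^{j+1})$.

Put $F_{j+1}=F_j-P$. Then $Y_iF_{j+1}=O(|x|^{j+1})$ for $i\le k$. Since
$\D_{q-j}$ has constant dimension, every $Y\in\Y_{q-j}$ is a combination
of $Y_1,\dots,Y_k$ with smooth coefficients near $0$. Hence \eqref{ind}
holds for $j+1$.
\end{proof}

\section{Proofs of Theorems and Examples}\label{s4}

\begin{proof}[Proof of Theorem \ref{t1}]
Part (1) follows from Proposition \ref{smooth} and Theorem \ref{crit}.
Indeed, for $\gamma=r/3$ the exponent $\gamma/(2-\gamma)$ equals $1$ if
$r=3$, and $2$ if $r=4$.

For parts (2) and (3) we may assume that $x_0=0$. Let $q=3$ in part (2)
and $q=2$ in part (3). Choose a unit vector $\xi$ orthogonal to
$\D_q(0)$, and let $F$ be given by Lemma \ref{jet}. For small $\eps>0$
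put
$$\Omega:=B_e(\eps\xi,\eps)=\{x:\ |x|^2<2\eps\,\xi\cdot x\},\qquad
h:=\sqrt{\eps F}.$$
We verify the three conditions of Proposition \ref{obs}. In the rest of
this proof, $c$ and $C$ do not depend on $\eps$.

\emph{Condition} (2). In $\Omega$ we have
$|F-\xi\cdot x|\le C|x|^2\le C\eps\,\xi\cdot x$. For small $\eps$ it
follows that $\frac12\xi\cdot x\le F\le2\xi\cdot x$. So $h$ is positive
and smooth in $\Omega$, and
\begin{equation}\label{hb}
|x|\le2h,\qquad h\le2\eps,\qquad
|Xh|=\frac{\eps|XF|}{2h}\le C\eps h^{q-1}.
\end{equation}
Thus condition (2) holds with $a=q-1$ and $\sigma=C\eps$.

\emph{Condition} (1). By H\"ormander's condition, some $V=X_i$ does not
vanish at $0$. Let $\ell$ be a linear function with $V\ell(0)=2$. By
\eqref{hb}, in $\Omega$ we have
\begin{equation}\label{ell}
|\ell|\le Ch\le C\eps\qquad\text{and}\qquad |Vh|\le Ch.
\end{equation}
Hence, for small $\eps$,
$$\Div(\ell h^{-2}V)=h^{-2}\Big(V\ell+\ell\Div V-2\ell\,\frac{Vh}h\Big)
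\ge h^{-2}.$$
For $f\in C_c^\infty(\Omega)$, integration by parts gives
$$\int f^2h^{-2}\,dx\le-2\int f\,\ell h^{-2}\,Vf\,dx
\le C\int\frac{|f|}h\,|Xf|\,dx.$$
Condition (1) follows by the Cauchy--Schwarz inequality, with a constant
independent of $\eps$.

\emph{Condition} (3). Fix $\eps$, and put $y_s=\eps^{-1}s^2\xi$. By
(F1), there is $c_2>0$ independent of $\eps$ such that
$B(y_s,c_2s)\subset B_e(0,s/2)$ for all small $s$. On this ball
$|XF|\le Cs^2$, so the oscillation of $F$ is at most $Cs^3$. Therefore
$\eps F=s^2(1+o(1))$ on $B(y_s,c_2s)$ as $s\to0$. For $x$ in this ball,
if $\eps$ and then $s$ are small,
$$2\eps\,\xi\cdot x\ge2\eps F(x)-C\eps s^2\ge s^2>|x|^2.$$
Thus $B(y_s,c_2s)\subset\Omega\cap\{h\le2s\}$. Let
\begin{equation}\label{fs}
f_s:=\big(c_2s/2-d(y_s,\cdot)\big)^+.
\end{equation}
By (F5) and (F2), $f_s\in\F$ and
$$\E(f_s,f_s)\le|B(y_s,c_2s)|\le C|B(y_s,c_2s/4)|
\le Cs^{-2}\|f_s\|_2^2.$$

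Proposition \ref{obs} now applies with $A$ independent of $\eps$. If
$q=3$, then $a=2$ and $K_\Omega(t)=\infty$ for all $t<c/\eps$. Taking
$\eps$ small proves (2). If $q=2$, then $a=1$, and we obtain (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (1) follows from Proposition \ref{lip} and Theorem \ref{crit}.

For part (2), let $x_0=0$, choose a unit vector $\xi$ orthogonal to
$\D_2(0)$, and let $F$ be given by Lemma \ref{jet} with $q=2$. Put
$$\Omega:=\{x:\ |x|<2\,\xi\cdot x,\ |x|<\eps\},\qquad h:=F.$$
This is a convex domain, and hence a Lipschitz domain. For small $\eps$
we have $|x|/4\le h\le2|x|$ and $|Xh|\le Ch^2$ in $\Omega$. So condition
(2) of Proposition \ref{obs} holds with $a=2$. The bounds \eqref{ell}
hold as well, and condition (1) follows as in the previous proof.

For condition (3), put $y_s=s\xi/2$. If $c_2$ and $s$ are small, then by
(F1)
$$B(y_s,c_2s)\subset B_e(y_s,s/8)\subset\Omega\cap\{h\le2s\},$$
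and the function \eqref{fs} has the required properties. Hence
$K_\Omega(t)=\infty$ for small $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The two equivalences follow from parts (1) and (2) of Theorems \ref{t1}
and \ref{t2}. Identify a Carnot group with $\R^n$ by exponential
coordinates, so that Lebesgue measure is a Haar measure, and let $X$ be
a basis of $V_1$. Then {\bf (R)} holds by left invariance, and
$$\D_2=V_1\oplus V_2,\qquad
\D_3=V_1\oplus V_2\oplus V_3\oplus[V_2,V_2].$$
The last assertion follows, since $[V_2,V_2]\subset V_4$.
\end{proof}

\begin{proof}[Proof of Example \ref{e1}]
(1) The layer $V_j$ is spanned by the matrix units $e_{i,i+j}$, and the
step is $k-1$. For $k=5$, the layer $V_4$ is spanned by
$e_{15}=[e_{13},e_{35}]\in[V_2,V_2]$. Now apply Corollary \ref{c1}.

(2) The function $F=x_5$ satisfies $X_1F=0$ and $X_2F=x_1^3/6$. So the
proof of Theorem \ref{t1}(2) applies with this $F$ and
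$\xi=(0,0,0,0,1)$.
\end{proof}

\end{document}
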